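# Curves and Surfaces with Spherical Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Borel–Bricard problem of 1904 asks for the rigid motions in which many points travel on spheres. We solve it when these points fill a non-planar algebraic curve of degree at least six and the centres are not coplanar. Apart from Schoenflies motions there are exactly two types, and both are line-symmetric. As a consequence we classify the motions with any curve of degree at least seven, or any non-planar surface, of such points. The classification holds up to the classical case in which all points of a plane travel on spheres. Curves of lower degree remain open.

## 1 Introduction

A parallel manipulator consists of a fixed base and a moving platform, joined by legs with spherical joints at both ends. With six or more legs of locked length it is normally rigid. Special designs nevertheless move, which is a hazard in a robot and a useful effect in a deployable structure. During such a motion each platform anchor stays on a sphere about its base anchor.

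The geometric question is older than these applications. For the Prix Vaillant of 1904, the French Academy asked for all displacements of a rigid body in which distinct points describe spherical curves. Borel (1908) and Bricard (1906) received the prize for partial solutions, and the problem is still unsolved. Its most striking known solutions have infinitely many spherical trajectories. This leads to two questions:

1. In which motions do all points of a curve travel on spheres?
2. In which motions do all points of a surface do so?

The main result (Theorem 7) answers the first question for non-planar curves of degree at least six with non-coplanar centres. No symmetry of the motion is assumed. Corollary 8 removes the conditions on planarity from degree seven on, and Corollary 9 treats the second question.

We do not subdivide two classical families, namely Schoenflies motions and motions in which all points of a plane travel on spheres. We also do not settle the cases of curves of low degree and of finitely many points.

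### 1.1 Previous work

Duporcq (1898) studied the motions in which all points of a line travel on spheres, and Bricard (1898) those in which all points of a plane do. Bricard (1906) determined the motions in which all points of space have this property. Schoenflies motions with spherical trajectories occur in both prize memoirs; see also Husty and Karger (2002). Krames (1937) investigated a line-symmetric motion in which the points of an orthogonal hyperboloid travel on spheres.

More recent classifications concern collinear anchor points (Nawratil and Schicho, 2014a), two-parameter motions (Nawratil and Schicho, 2014b) and mobile pods with twenty legs (Gallet et al., 2017). Graf von Bothmer et al. (2020) study hexapods whose configuration curve has a small linear span.

We use the linearization of the sphere condition and the theory of bonds of Gallet et al. (2015). The closest work is by Gallet and Schicho (2021), who construct line-symmetric motions from plane quartics, with legs along a space curve of degree ten. Our quartic type is their family, and the last step of our proof follows their syzygy argument. What is new here is that there are no other solutions of high degree.

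**Overview.** Section 2 sets up the equations for legs and bounds their number. Section 3 describes two types of line-symmetric motions, and Section 4 proves the classification. Section 5 lists open problems.

## 2 Motions and their legs

We first write the condition for a leg as a system of bilinear equations. Sections 2.2 and 2.3 study the rotational part of a motion and its poles. Section 2.4 counts the equations that a curve of legs can satisfy.

### 2.1 The leg equations

Real varieties are always assumed to have Zariski dense real points. A *motion* is an irreducible real algebraic curve of direct isometries $a\mapsto Ma+y$ from the platform to the base. The poses compatible with any set of legs form an algebraic set, so this is the natural setting. We write $C$ for the smooth projective complex model of the motion and call its points *places*.

The scalar product is extended bilinearly to $\mathbb C^3$, and $|u|^2=\langle u,u\rangle$. A vector $w\ne0$ is *null* if $|w|^2=0$. In that case $w$ and $\bar w$ are independent, and the level sets of $\langle w,\cdot\rangle$ in $\mathbb R^3$ are parallel lines.

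A pair $(a,b)$ is a *leg* if $|Ma+y-b|^2$ is constant on $C$. Put $x=-M^Ty$ and $r=|y|^2$. Then $|Ma+y-b|^2=|a|^2+|b|^2-2F(a,b)$, where
$$F(a,b)=\langle Ma,b\rangle+\langle x,a\rangle+\langle y,b\rangle-\tfrac12 r. \tag{1}$$
Passing to the inverse motion interchanges $a$ with $b$ and $x$ with $y$.

By a *form* we mean a polynomial that is affine in $a$ and affine in $b$. Forms make up a space of dimension 16. Let $\mathcal G$ be the complex span of all differences $F_t-F_{t'}$ of the forms (1) at two poses. This space is defined over $\mathbb R$, and the legs are its common zeros.

A linear combination of the coefficients $M_{ij},x_i,y_i,r$ is constant on $C$ if and only if it annihilates $\mathcal G$. Hence the polar coefficients of $F$ at any place belong to $\mathcal G$.

Let $\mathcal G_0$ be the space of bilinear parts of forms in $\mathcal G$, viewed as matrices. Let $\mathcal G_1\subset\mathcal G$ consist of the forms with zero bilinear part. With $m_i=\dim\mathcal G_i$ we have $\dim\mathcal G=m_0+m_1$. Moreover, $m_1=0$ if and only if $x,y,r$ are affine functions of $M$ on $C$.

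A *leg curve* is an irreducible real curve $\Gamma$ of legs. Its projections are the *platform curve* $\Gamma_a$ and the *base curve* $\Gamma_b$. We call $\Gamma$ *non-collinear* if neither projection lies in a line, and *twisted* if neither lies in a plane.

### 2.2 The rotation curve

Describe $M$ by its Euler parameters $e\in\mathbb P^3$, and let $Z$ be the image of $C$ in $\mathbb P^3$. The entries of $|e|^2M$, together with $|e|^2$, are a basis of the quadratic forms in $e$. So $m_0+1$ is the dimension of the space of quadratic forms restricted to $Z$.

A *Schoenflies motion* is one for which $Mn$ is constant for some real unit vector $n$. Equivalently, $Z$ is a point or a line. Otherwise there are two possibilities.

- **$Z$ is planar.** After a rotation of the base frame, $Z\subset\mathbb P^2$ and
$$M=2ee^T/|e|^2-I. \tag{2}$$
Then $\mathcal G_0$ consists of traceless symmetric matrices. We have $m_0=4$ if $Z$ is a conic, and $m_0=5$ otherwise.
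- **$Z$ is not planar.** Then $m_0\ge6$, with equality only for a twisted cubic. If $m_0=7$, then $Z$ is a quartic and is the base curve of a pencil of quadrics.

On the *absolute quadric* $|e|^2=0$, the matrix $|e|^2M$ equals $vw^T$ with null vectors $v,w$. This identifies the absolute quadric with the set of pairs $(w,v)$ of null directions.

### 2.3 Bonds

A *bond* is a place where $F$ has a pole. Let $q$ be its order, and let $\mu\ge0$ be the pole order of $M$. The number $\mu$ is also the intersection multiplicity with the absolute quadric. The two kinds of bonds below are those of Gallet et al. (2015). We need them with multiplicities.

**Lemma 1.** *Suppose that the motion has a non-collinear leg curve. At every bond, $\mu$ is even, and the leading coefficient of $F$ is one of the following forms, with $w,v$ null:*

- *an* inversion $(\langle w,a\rangle+c_1)(\langle v,b\rangle+c_2)-\gamma$ *with $\gamma\neq0$, in which case $q=\mu$;*
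- *a* similarity $\langle w,a\rangle+\langle v,b\rangle+c$.

*If $\mu>0$, the leading coefficient of $M$ is proportional to $vw^T$.*

*Proof.* Let $\tau$ be a local parameter. The leading coefficient vanishes on the leg curve, so it is not a nonzero constant.

Suppose $\mu=0$. Then $y=\tau^{-q}v+\dots$ with $v\ne0$. Since $r$ has pole order at most $q$, the vector $v$ is null. We obtain a similarity with $w=-M(0)^Tv$.

Suppose $\mu>0$. Choose a basis $\varepsilon_+,\varepsilon_0,\varepsilon_-$ whose only nonzero products are $\langle\varepsilon_+,\varepsilon_-\rangle=|\varepsilon_0|^2=1$. The Smith normal form of $e$, viewed as a $2\times2$ matrix, gives
$$M=M_1\operatorname{diag}(\tau^{-\mu},1,\tau^{\mu})M_2,\qquad M_i\in SO_3(\mathbb C[[\tau]]).$$
Let $a^+,a^0,a^-$ be the coordinates of $M_2a$, and $b^+,b^0,b^-$ those of $M_1^{-1}b$. Write the coordinates of $M_1^{-1}y$ as $(u,\sigma,-\tau^\mu u')$. Then $\sigma^2=r+2\tau^\mu uu'$, and
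$$F=\tau^{-\mu}a^+b^-+ub^-+u'a^++\sigma(b^0-a^0)-\tfrac12r+a^0b^0+\tau^\mu(a^-b^+-ua^--u'b^+). \tag{3}$$

The functions $u,u',r$ have pole order at most $q$, and $q\ge\mu$. So $\sigma^2$ has pole order at most $2q-\mu$, and $\sigma$ does not contribute to the leading coefficient. That coefficient is therefore
$$c_0a^+b^-+c_1b^-+c_2a^++c_3,$$
taken at $\tau=0$. Here $c_0=1$ if $q=\mu$, and $c_0=0$ otherwise.

At $\tau=0$, the linear forms $a^+$ and $b^-$ are given by null vectors. So neither is constant on the leg curve. Hence $c_1c_2\ne c_3$ if $q=\mu$, and $c_1c_2\ne0$ if $q>\mu$. These are the two stated forms.

The coefficient of $\tau^{\mu-2q}$ in $\sigma^2$ is $2(c_1c_2-c_3)$ in the first case and $2c_1c_2$ in the second. It is nonzero, so $\mu$ is even. ∎

Neither form is proportional to a real form, so bonds come in pairs of distinct conjugate places. A similarity and its conjugate are independent, so a similarity can occur only if $m_1\ge2$.

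**Lemma 2.** *Suppose that a motion is not Schoenflies and has a twisted leg curve.*

*(a) If $m_1\le1$, then $C\to Z$ is birational.*

*(b) If $C\to Z$ is birational, then $\deg Z$ is even. If moreover $Z$ is a conic, then in the coordinates (2) it is a cone of revolution.*

*Proof.* (a) This is clear for $m_1=0$. Let $m_1=1$. The space $\mathcal G_1$ is spanned by a real form $\langle x^*,a\rangle+\langle y^*,b\rangle+c$, and $y^*\ne0$ because $\Gamma_a$ is not planar.

Up to affine functions of $M$, we have $(x,y)=f\cdot(x^*,y^*)$ for a rational function $f$ on $C$. The identity $x+M^Ty=0$ expresses $f\cdot(x^*+M^Ty^*)$ as a polynomial in $M$. The bracket does not vanish identically, since the motion is not Schoenflies. So $f$ is a rational function of $M$.

(b) We have $\sum\mu=2\deg Z$. By Lemma 1 and conjugation, this sum is divisible by four. A conic must touch $|e|^2=0$ at two conjugate points, so its equation has the form $|e|^2=c\langle n,e\rangle^2$. ∎

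**Lemma 3.** *Suppose that a motion is not Schoenflies and has a non-collinear leg curve $\Gamma$. Then a general leg $(a,b)\in\Gamma$ is the only leg with platform point $a$, and the only leg with base point $b$. In particular, both projections of $\Gamma$ are birational.*

*Proof.* Suppose that a general $a\in\Gamma_a$ has two centres $b\neq b'$. Apply Lemma 1 at two conjugate bonds. It gives $\langle v,b-b'\rangle=\langle\bar v,b-b'\rangle=0$. So $b-b'$ is parallel to a fixed real unit vector $n$.

By (1), $\langle Ma+y,n\rangle$ is then constant on $C$ for every $a\in\Gamma_a$. Hence the unit vector $M^Tn$ has constant scalar product with two independent vectors. It is therefore constant, and the motion is Schoenflies. The other assertion follows from the inverse motion. ∎

### 2.4 The number of equations

Let $\mathcal I\supset\mathcal G$ be the space of all forms that vanish on $\Gamma$. We bound its dimension by Castelnuovo's method.

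We use the uniform position theorem (Arbarello et al., 1985, Chapter III, §1). For an irreducible non-planar curve in $\mathbb P^3_{\mathbb C}$, it says that monodromy permutes the points of a general plane section by the full symmetric group.

**Proposition 4.** *Suppose that a motion is not Schoenflies and has a twisted leg curve $\Gamma$ with $\max(\deg\Gamma_a,\deg\Gamma_b)\ge6$. Then one of the following holds.*

*(a) $\dim\mathcal I\le6$.*

*(b) $\dim\mathcal I=7$ and $m_1\le1$. On $\Gamma$ we have $b=\pi(a)$ for a real projective map $\pi$ that is not affine. The curve $\Gamma_a$ lies on a unique quadric $Q$, and $\mathcal I$ vanishes on the graph of $\pi$ over $Q$.*

*Proof.* The statement is symmetric, so assume $d=\deg\Gamma_a\ge\deg\Gamma_b$. Let $U$ and $V$ be the four-dimensional spaces of functions on $\Gamma$ that are affine in $a$ and in $b$, respectively. Then $\dim\mathcal I=16-\dim UV$, where $UV$ is the span of all products.

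Take a general $u\in U$, with zeros $p_1,\dots,p_d$. Three general points of $\Gamma$ lie in such a section. By Lemma 3 and uniform position, no three of the points $a(p_i)$ are collinear, and no three of the points $b(p_i)$ are. Also, either every four of the $b(p_i)$ are coplanar, or no four are.

Suppose that no four are coplanar. Given six of the $p_i$, we can vanish at any five and not at the sixth: use an element of $U$ for two of them and an element of $V$ for the other three. So evaluation at six points maps $UV$ onto $\mathbb C^6$. Its kernel contains $uV$. Thus $\dim UV\ge10$, which is (a).

Otherwise all $b(p_i)$ lie in one plane. Since $d\geq\deg\Gamma_b$, they form a complete plane section of $\Gamma_b$. The two linear systems of plane sections therefore coincide. So $b=\pi(a)$ for a real projective map $\pi$, whose denominator we call $l(a)$.

Substituting $b=\pi(a)$ and multiplying by $l$ maps $\mathcal I$ onto the space of quadrics through $\Gamma_a$. The kernel is $\bigwedge^2U$, of dimension six. Since $d>4$, there is at most one such quadric $Q$. If there is none, we have (a). If there is one, it remains to show that $\pi$ is not affine and that $m_1\le1$.

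Suppose that $\pi$ is affine, with linear part $L$. For $N\in\mathcal G_0$, the quadratic form $\langle Na,La\rangle$ is a multiple of the quadratic part of $Q$. This confines $N$ to a four-dimensional space containing $L^{-T}K$ for every skew matrix $K$. As $m_0\ge4$, that space equals $\mathcal G_0$, and $Z$ is a conic.

In the coordinates (2), all matrices $L^{-T}K$ are then symmetric. With $P=L^{-T}$, this says $PK+KP^T=0$ for all skew $K$. That means $P^T=(\operatorname{tr}P)I$, hence $P=0$, which is absurd.

So $l$ is not constant. A nonzero form without bilinear part is then mapped to a nonzero polynomial. Hence $\mathcal G_1$ injects into $\mathbb CQ$, and $m_1\le1$. ∎

## 3 Two types of line-symmetric motions

A motion is *line-symmetric* if, in suitable frames, it consists of half-turns about the rulings of a ruled surface. We describe two such families and determine their legs.

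Let $S$ be a real symmetric matrix that is not scalar, and let $T$ be a real quadratic form on $\mathbb R^3$. Consider the plane quartic
$$|e\times Se|^2=|e|^2\,T(e). \tag{4}$$
Modulo $|e|^2$, the left-hand side is $-\langle e,Se\rangle^2$. So (4) does not hold identically.

Let $Z$ be a real irreducible component of (4). For $e\in Z$, take the half-turn about the line with direction $e$ through the point $(e\times Se)/|e|^2$. Then $M$ is given by (2), and
$$x=y=2\,(e\times Se)/|e|^2,\qquad r=4\,T(e)/|e|^2. \tag{5}$$
By (1), the pair $(a,b)$ is a leg if and only if the quadratic form
$$E(e)=\langle e,a\rangle\langle e,b\rangle+\langle e\times Se,\,a+b\rangle-T(e) \tag{6}$$
is a constant multiple of $|e|^2$ on $Z$.

### 3.1 The quartic type

The motion is of *quartic type* if (4) is irreducible and $Z$ is the whole quartic. The legs are then given by the five equations $E\equiv0\pmod{|e|^2}$. We close up their zero set in $\mathbb P^3\times\mathbb P^3$ by homogenizing, and look at its ideal points.

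The points $a$ and $b$ cannot both be ideal, since $|e|^2$ divides no nonzero product of linear forms. If $b=b^*$ is ideal, the equations say that
$$\langle e,b^*\rangle\langle e,a\rangle+\langle Se,\,b^*\times e\rangle=0$$
on the conic $|e|^2=0$. A solution $a$ exists, and is then unique, exactly when the second term vanishes on the divisor of $\langle e,b^*\rangle$.

Let $W$ be the set of common zeros of $|e|^2$ and $\langle e,Se\rangle$. It has at most four points.

- If $b^*$ is not null, then $b^*\times e$ is a nonzero multiple of $e$ at both null directions $e\perp b^*$. The condition says that both lie in $W$.
- If $b^*$ is null, the divisor is a double point. Near it, $b^*\times e=ct\,b^*+O(t^2)$ with $c\ne0$, where $t$ is a local parameter. The condition says that $b^*\in W$.

So there are at most $6+4=10$ such points, and by symmetry at most ten with $a$ ideal. The legs therefore form a set of dimension one. By Bézout's theorem it has degree $\binom52=10$ over each of the two bodies.

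Now let $S$ have distinct eigenvalues. Then $W$ has four points, and there are exactly ten ideal points on each side. These are therefore smooth points of the curve of legs. One of them is real, because $W$ is invariant under conjugation.

For general $T$, the affine part is smooth too, being a general fibre of a polynomial map. A complete intersection of ample divisors is connected, so the curve is irreducible. It is twisted because its ten ideal directions are not collinear. By Bertini's theorem, the quartic (4) is smooth for general $T$. It has a real branch whenever $T-|e\times Se|^2$ changes sign on the unit sphere.

We summarize these facts about the family of Gallet and Schicho (2021).

**Proposition 5.** *The legs of a motion of quartic type form a curve, whose projections have degree at most ten. For a nonempty open set of real pairs $(S,T)$, this is a twisted leg curve whose projections have degree ten.*

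### 3.2 The hyperboloid type

Fix $c,s>0$ with $c^2+s^2=1$, and real numbers $\alpha,\beta$. Put
$$e=(s\cos\varphi,\ s\sin\varphi,\ c),\qquad Se=(\beta e_3,\ 0,\ \alpha e_3+\beta e_1). \tag{7}$$
On this circle,
$$|e\times Se|^2=\text{const}+2\alpha\beta sc(1-2c^2)\cos\varphi+\tfrac12\beta^2s^2(1-4c^2)\cos2\varphi.$$
This is the restriction of a quadratic form $T$, so the construction above applies. The motion is of *hyperboloid type* if $\alpha\beta\neq0$.

Put $p=a+b$. The coefficients of $\cos2\varphi$, $\sin2\varphi$, $\cos\varphi$ and $\sin\varphi$ in (6) give the leg equations
$$\begin{aligned}
a_1b_1-a_2b_2-\beta p_2&=\beta^2(1-4c^2), & a_1b_2+a_2b_1+\beta p_1&=0,\\
a_1b_3+a_3b_1-\alpha p_2&=2\alpha\beta(1-2c^2), & a_2b_3+a_3b_2+\alpha p_1-\beta p_3&=0.
\end{aligned}$$

If $\beta=0$, the first row says $(a_1+ia_2)(b_1+ib_2)=0$. Then no leg curve is twisted.

If $\beta\ne0$, define $\xi,\eta$ by $2i\beta\xi=a_1+i(a_2+\beta)$ and $2i\beta\eta=b_1+i(b_2+\beta)$. For real legs the equations become
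$$\xi\eta=c^2,\qquad(\xi-1)b_3+(\eta-1)a_3+i\alpha(\xi+\eta-2c^2)=0.$$
Multiply the second equation by $\bar\xi-1$ and take the imaginary part. With $\xi=\xi_1+i\xi_2$ we get
$$\frac{\xi\bar\xi-2c^2\xi_1+c^2}{\xi\bar\xi}\,\bigl(a_3\xi_2+\alpha(\xi\bar\xi-\xi_1)\bigr)=0.$$
The first factor is positive. So the second factor vanishes, which means
$$\alpha\,(a_1^2+a_2^2-\beta^2)=2\beta\,a_1a_3. \tag{8}$$
Conversely, every real point of (8) with $\xi\ne0,1$ determines a leg.

For $\alpha=0$, the quadric (8) is a pair of planes. For $\alpha\ne0$ it is an orthogonal hyperboloid, as in the motion studied by Krames (1937). Since the equations are symmetric in $a$ and $b$, we obtain the following.

**Proposition 6.** *The motion (7) has a twisted leg curve if and only if $\alpha\beta\ne0$. In that case its real legs form a surface. Both the platform points and the base points lie on the hyperboloid (8) and are dense in it.*

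## 4 Classification

We now show that the two types of Section 3 account for all twisted leg curves of high degree outside the Schoenflies motions. The planar and collinear cases are treated afterwards.

**Theorem 7.** *Suppose that a motion has a twisted leg curve whose platform curve or base curve has degree at least six. Then, in suitable Cartesian frames, it is one of the following:*

*(i) a Schoenflies motion;*

*(ii) a motion of quartic type, in which case both curves have degree at most ten;*

*(iii) a motion of hyperboloid type, in which case both curves lie on the hyperboloid (8).*

*Types (ii) and (iii) both occur, and both are line-symmetric.*

*Proof.* Occurrence and the statements on the curves follow from Propositions 5 and 6. Assume that the motion is not Schoenflies. We show first that $Z$ is planar, then that $m_1=0$, and finally we derive the normal form.

**Step 1: $Z$ is planar.** Suppose not. Then $m_0\ge6$, while $m_0+m_1\le7$ by Proposition 4. So $m_1\le1$, and $\deg Z$ is even by Lemma 2. Hence $m_0=7$ and $m_1=0$.

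We are thus in case (b) of Proposition 4. All bonds are inversions, and $Z$ is the base curve of a pencil of quadrics. Let $l$ be the denominator of $\pi$, and let $g\neq0$ be its gradient.

Take a bond and substitute $b=\pi(a)$ in its leading form. This gives
$$(\langle w,a\rangle+c_1)\,u(a)-\gamma\,l(a)\in\mathbb CQ \tag{9}$$
with $u$ affine. If $u$ were constant, the left-hand side would be affine and hence zero. Then $w$ would be proportional to the real vector $g$, which is impossible.

So the quadratic part of $Q$ is divisible by $\langle w,a\rangle$. Being real, it is proportional to $\langle w,a\rangle\langle\bar w,a\rangle$. By symmetry, the quadratic part of $\pi(Q)$ is proportional to $\langle v,b\rangle\langle\bar v,b\rangle$. Consequently,
$$Z\cap\{|e|^2=0\}\subset\{w,\bar w\}\times\{v,\bar v\}. \tag{10}$$
Let $n$ and $n'$ be real unit vectors orthogonal to $w$ and $v$, respectively.

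The ideal point $a^*=w\times g$ lies on $Q$ and on $l=0$. So $b^*=\pi(a^*)$ is an ideal point of $\pi(Q)$. Since $\mathcal G$ vanishes at $(a^*,b^*)$, the function $\langle Ma^*,b^*\rangle$ is constant on $C$.

*Case 1: $\langle g,n\rangle\ne0$.* Then $a^*$ and $b^*$ are not real points. Renaming $v$ and $\bar v$ if necessary, we have $b^*\perp v$. The quadric $\langle Ma^*,b^*\rangle=\text{const}$ and its conjugate span the pencil through $Z$.

For every null vector $w'\perp a^*$, the point $(w',\bar v)$ of the absolute quadric lies on both of these quadrics. Hence it lies on $Z$. By (10), $w'$ is proportional to $w$ or $\bar w$, and the latter would make $a^*$ real. So $w$ is the only null direction orthogonal to $a^*$, which means $a^*\parallel w$. In the same way, $b^*\parallel v$.

Now $|e|^2\langle Mw,v\rangle$ is the square of a linear form $\ell(e)$. So the pencil is spanned by $\ell^2-c|e|^2$ and its conjugate, for some constant $c$. It therefore contains a pair of planes or a double plane. This contradicts the assumption that $Z$ is not planar.

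*Case 2: $\langle g,n\rangle=0$.* Now $a^*\parallel n$ and $b^*\parallel n'$. So $\langle Mn,n'\rangle=\cos\theta$ is constant. We have $|\cos\theta|<1$, because the motion is not Schoenflies.

By (9), $Q$ is a cylinder of revolution with axis direction $n$. Along each of its rulings, $\pi$ has the form
$$\pi(a+zn)=\pi(a)+z\,\frac{k}{l(a)}\,n' \tag{11}$$
with a constant $k\neq0$.

We first determine the multiplicities of the bonds. Let $a'\neq0$ be orthogonal to $n$ and $g$. The map $\pi$ sends the ideal points $n+ta'$ to ideal points $kn'+tb'$. The quadratic part of $Q$ at $n+ta'$ is $O(t^2)$. So every $N\in\mathcal G_0$ satisfies $\langle N(n+ta'),kn'+tb'\rangle=O(t^2)$.

Hence $k\langle Ma',n'\rangle+\langle Mn,b'\rangle$ is also constant. This gives a second quadric of the pencil, independent of the first. Both quadrics contain all four points on the right of (10). Since $\sum\mu=8$ and each $\mu$ is even, every bond has $q=\mu=2$.

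At one bond, put $A=a^++\tau^2u$ and $B=b^-+\tau^2u'$ in the notation of (3). These are regular in $\tau$, and
$$F=\tau^{-2}AB+\sigma(b^0-a^0)-\tfrac12\sigma^2+O(1),\qquad\sigma=\rho\tau^{-1}+O(1),\quad\rho\neq0.$$
Write $A=\xi+A_1\tau+\dots$ and $B=\eta+B_1\tau+\dots$. On the graph of $\pi$ over $Q$, the two polar coefficients of $F$ give
$$\xi\eta=\tfrac12\rho^2,\qquad A_1\eta+\xi B_1+\rho\,(b^0-a^0)|_{\tau=0}=\text{const}. \tag{12}$$

Choose the signs of $n,n'$ so that $a^0(n)=b^0(n')=1$ at $\tau=0$. Write $a^+(n)=\lambda\tau+\dots$ and $b^-(n')=\lambda'\tau+\dots$. Evaluating $\langle Mn,n'\rangle$ at $\tau=0$ gives $\cos\theta=1+\lambda\lambda'$.

Differentiate the second equation of (12) along a ruling, using (11). This yields $(\lambda\eta-\rho)\,l+k(\lambda'\xi+\rho)=0$. Eliminating $\eta$, we find that on $Q$
$$l=\text{const}\cdot\frac{\xi\,(\xi-\xi'')}{\xi-\xi'},\qquad\xi'=\frac{\lambda\rho}2,\qquad\xi''=-\frac{\rho}{\lambda'}.$$
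In particular,
$$\frac{\xi''}{\xi'}=\frac2{1-\cos\theta}>1. \tag{13}$$

On the other hand, $\xi$ is a complex coordinate in the plane $n^\perp$. In it, $Q$ appears as a circle $|\xi-\xi_c|=R$. On this circle the real affine function $l$ has the form
$$l=l_0+l_1(\xi-\xi_c)+\bar l_1R^2/(\xi-\xi_c),\qquad l_0\in\mathbb R.$$
So $\xi_c=\xi'$, and the zero set $\{0,\xi''\}$ is invariant under inversion in the circle.

The point $0$ is not on the circle. Otherwise $\eta=\rho^2/(2\xi)$ would run on a line, and $\Gamma_b$ would be planar. Thus $\xi''$ is the inverse of $0$, and
$$\xi''/\xi'=1-R^2/(\xi'\bar\xi')<1.$$
This contradicts (13), and Step 1 is complete.

**Step 2: $m_1=0$.** We use the coordinates (2). Note that $x=-My$, so that
$$y-x\parallel e,\qquad y+x\perp e. \tag{14}$$

*Case 1: $\deg Z\ge3$.* Suppose that a nonzero form $\langle x^*,a\rangle+\langle y^*,b\rangle+c$ vanishes on $\Gamma$. Since $\Gamma$ is twisted, $\langle x^*,a\rangle$ is not constant on $\Gamma$. At one of its poles, both $a$ and $b$ have poles. Let $a^*,b^*$ be their leading coefficients.

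Then $\langle Na^*,b^*\rangle=0$ for all $N\in\mathcal G_0$, that is, for all traceless symmetric $N$. So $a^*b^{*T}+b^*a^{*T}$ is a scalar matrix. This is impossible, since its rank is one or two.

*Case 2: $Z$ is a conic.* We first note the following.

> $(*)$ If $C\to Z$ is birational and no bond is a similarity, then $m_1=0$.

Indeed, the poles of $x,y,r$ are then bounded by the divisor $|e|^2=0$ of degree four. The five-dimensional space of such functions is spanned by $1$ and the entries of $M$.

By Lemma 2(a), this settles the case $m_1\le1$. If $m_1\ge2$, Proposition 4 gives $m_1=2$ and $\mathcal G=\mathcal I$. We show that this is impossible.

On $\Gamma$ there are two real affine relations $f_i(a)=h_i(b)$, $i=1,2$. The form $f_1h_2-f_2h_1$ vanishes on $\Gamma$, so it belongs to $\mathcal G$. Its bilinear part has rank two, because $\Gamma$ is twisted. It is also symmetric and traceless.

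After a common rotation of the two frames, this bilinear part is proportional to $a_1b_2+a_2b_1$. After translating the frames, $\mathcal G$ therefore contains
$$a_1-\kappa b_1,\qquad a_2+\kappa b_2,\qquad a_1b_2+a_2b_1$$
for some real $\kappa\neq0$. The first two span $\mathcal G_1$.

The five functions
$$x_3,\quad y_3,\quad r,\quad y_1+\kappa x_1,\quad y_2-\kappa x_2 \tag{15}$$
annihilate $\mathcal G_1$. So each of them is a real quadratic form in $e$ divided by $|e|^2$. They also annihilate $a_1b_2+a_2b_1$, so these quadratic forms have no term $e_1e_2$. For the same reason, the equation of $Z$ has no such term:
$$Z:\quad k_1e_1^2+k_2e_2^2+e_3\cdot(\text{linear form})=0.$$

By (14), $y-x=(y_3-x_3)e/e_3$ is a function on $Z$. Together with (15), this determines $x$ and $y$ if $\kappa\ne\pm1$. If $\kappa=\pm1$, the one missing coordinate follows from $y+x\perp e$. So $C\to Z$ is birational, and $Z$ is a cone of revolution by Lemma 2. By $(*)$, there is a similarity bond $p$.

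The leading form at $p$ lies in $\mathcal G_1$. After replacing $p$ by $\bar p$ if necessary, it is proportional to $(a_1-\kappa b_1)+i(a_2+\kappa b_2)$. Thus $v\parallel\bar w$, and $vw^T$ is not symmetric. By Lemma 1, $M$ is regular at $p$, and we may normalize $|e|^2=1$ near $p$. The functions (15) are then regular at $p$.

Write $u_\pm=u_1\pm iu_2$ for any vector $u$. The functions $y_+$ and $x_-$ have poles of order $q$ at $p$. From
$$r=y_+y_-+y_3^2=x_+x_-+x_3^2$$
we get $y_-=O(\tau^q)$ and $x_+=O(\tau^q)$. Now (14) gives $e_3(p)=0$ and
$$\frac{e_+}{e_-}=\Bigl(\kappa-\frac{y_++\kappa x_-}{x_-}\Bigr)\bigl(1+O(\tau^{2q})\bigr). \tag{16}$$

At $p$ we have $k_1e_1^2+k_2e_2^2=0$ and $e_1^2+e_2^2=1$. Also $(k_1,k_2)\ne(0,0)$, since $Z$ is irreducible. So $k_1\ne k_2$, and $e_1^2,e_2^2$ are real at $p$. Hence all functions (15) take real values at $p$.

It follows that $y_++\kappa x_-$ and $y_-+\kappa x_+$ have conjugate values at $p$. The second value is zero, hence so is the first. By (16), $e_+/e_-=\kappa+O(\tau^2)$. Thus the tangent of $Z$ at $p$ passes through $(0:0:1)$, and so does the tangent at $\bar p$.

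The line $e_3=0$ is therefore the polar of $(0:0:1)$. So $Z$ has an equation $k_1e_1^2+k_2e_2^2+k_3e_3^2=0$. Since $p$ is not real, $k_1$ and $k_2$ have the same sign. Since $Z$ has real points, $k_3$ has the opposite sign. As $Z$ is a cone of revolution, we conclude that $k_1=k_2$, a contradiction.

**Step 3: the normal form.** By Step 2 and Lemma 2, $\deg Z$ is even. Moreover,
$$y+x=4P(e)/|e|^2,\qquad y-x=4P'(e)/|e|^2,\qquad r=4T(e)/|e|^2,$$
where $T$ and the components of $P,P'$ are real quadratic forms. By (14), the cubic forms $\langle e,P\rangle$ and $e\times P'$ vanish on $Z$.

If $\deg Z\ge4$, they vanish identically. If $Z$ is a conic $h=0$, then $\langle e,P\rangle=h\langle e,z\rangle$ for a constant vector $z$. Likewise $e\times P'=hL(e)$ with $L$ linear. Here $\langle e,L(e)\rangle=0$, so $L(e)=e\times z'$ for a constant vector $z'$. Replacing $P,P'$ by $P-hz$ and $P'-hz'$ makes the cubic forms vanish identically in this case too.

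By exactness of the Koszul complex, $P=e\times Se$ for a real matrix $S$, and $P'=\langle e,t_0\rangle e$ for a real vector $t_0$.

Moving the platform origin by $t$ and the base origin by $-t$ adds $\langle e,t\rangle e$ to $P'$ and fixes $P$. So we can achieve $P'=0$. Moving both origins by $t$ adds $e\times(e\times t)$ to $P$ and fixes $P'$. So we can make $S$ symmetric. In the new frames $r$ is again of the stated form.

We have reached (5), and $r=|y|^2$ shows that $Z$ lies on (4). The matrix $S$ is not scalar, since otherwise $y=0$, and no bond would be an inversion or a similarity.

If $\deg Z\ge4$, then $Z$ is the whole quartic (4), and the motion is of quartic type.

Otherwise $Z$ is a cone of revolution, and we take its axis as the third coordinate axis. It contains the points $(1:\pm i:0)$, so (4) shows that $\langle e,Se\rangle$ vanishes there. Thus $S_{11}=S_{22}$ and $S_{12}=0$. Subtracting a scalar matrix from $S$ and rotating about the axis gives (7). By Proposition 6, the motion is of hyperboloid type. ∎

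We next drop the assumption that the leg curve is twisted. A trajectory is called *spherical* if it lies on a sphere, and a motion is called *spherical* if it has a fixed point.

**Corollary 8.** *Suppose that infinitely many points of an irreducible real algebraic curve of degree at least seven have spherical trajectories. Then one of the following holds:*

- *the motion is spherical, Schoenflies, of quartic type or of hyperboloid type;*
- *the curve is planar, and the general point of its plane has a spherical trajectory;*
- *the general point of some plane has a spherical trajectory in the inverse motion.*

*Proof.* The leg equations are linear in $b$. So the given curve is the platform curve $\Gamma_a$ of a leg curve $\Gamma$. Assume that the motion is not Schoenflies. If $\Gamma$ is twisted, Theorem 7 applies. If $\Gamma_b$ is a point, its position in the platform has constant distances from three non-collinear points, so the motion is spherical.

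*Suppose that $\Gamma_b$ is a line*, say $b=sn$. If a general $b$ had only one platform point, Cramer's rule would give $\deg\Gamma_a\le3$. So the trajectory $x+sm$ of $b$ in the platform lies on a circle, where $m=M^Tn$ is not constant.

Take a pole $p$ of $m$. For general $s$, the leading coefficient of $x+sm$ at $p$ is null. Its direction $w$ does not depend on $s$, since no plane in $\mathbb C^3$ consists of null vectors. So all the circles lie in planes orthogonal to one real vector $\nu\perp w$, and $\langle\nu,m\rangle$ is constant.

Put $\xi=\langle w,\cdot\rangle$ and $\bar\xi=\langle\bar w,\cdot\rangle$. For a leg $(a,sn)$, both products
$$\xi(x+sm-a)\,\bar\xi(x+sm-a)\qquad\text{and}\qquad\xi(m)\,\bar\xi(m)$$
are constant on $C$. The function $\bar\xi(x+sm)$ has a pole at $p$. So $\xi(x+sm)$ is regular there, with value $\xi(a)$.

Then $\xi(m)$ is regular at $p$, so $\bar\xi(m)$ has a pole and $\xi(m)$ vanishes. Therefore $\xi(a)$ is constant on $\Gamma_a$. This makes $\Gamma_a$ a line, a contradiction.

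*Suppose that $\Gamma$ is non-collinear and $\Gamma_a$ lies in a plane $\Pi$.* For $a\in\Pi$, the leg equations form a linear system for the four homogeneous coordinates of $b$. Its $4\times4$ minors are quartics on $\Pi$ that vanish on $\Gamma_a$, so they vanish identically. By Lemma 3, at a general point of $\Gamma_a$ the rank is three and the solution is not ideal. The same then holds at a general point of $\Pi$.

*Suppose that $\Gamma$ is non-collinear and $\Gamma_b$ lies in a plane $\Pi$.* Consider the corresponding linear system for $a$. If its general rank on $\Pi$ is at most three, the same argument gives the last alternative.

Otherwise, Lemma 3 shows that $\Gamma$ is a component of the zero set of $\mathcal G$ in $\mathbb P^3\times\Pi$. A general plane section of $\Gamma_a$ then gives isolated solutions of a bilinear system on $\mathbb P^2\times\mathbb P^2$. By the multihomogeneous Bézout theorem there are at most $\binom42=6$ of them, a contradiction. ∎

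**Corollary 9.** *Suppose that the general point of an irreducible non-planar real algebraic surface has a spherical trajectory. Then one of the following holds:*

- *the motion is spherical or Schoenflies;*
- *the motion is of hyperboloid type, and the surface is the hyperboloid (8);*
- *the general point of some plane has a spherical trajectory in the inverse motion.*

*Proof.* Cut the surface with a general real surface of large degree through a general real point. By Bertini's theorem, this gives an irreducible non-planar real curve of degree at least seven. Apply Corollary 8 to it. Proposition 5 excludes the quartic type, and Proposition 6 identifies the surface in the hyperboloid type. ∎

**Remark 10.** Theorem 7 fails in degree four. Take the twisted leg curve $a=b=(t,\,t^{-1},\,t^2-t^{-2})$. Perform a quarter-turn about the line with direction $(\cos\varphi,\sin\varphi,0)$ through $(0,0,\zeta)$, where $\zeta=-\frac14\cos2\varphi$. Then slide by $\sigma$ along this line. The squared leg length is
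$$\sigma^2+2\zeta^2-2\sin2\varphi+a_1^2+a_2^2+2a_3^2.$$
It is constant on the irreducible motion $\sigma^2=3+2\sin2\varphi-2\zeta^2$. This motion is not Schoenflies. It has two poses for a general rotation in $Z$, so it is not of type (ii) or (iii) either.

## 5 Related studies and open problems

The following parts of the Borel–Bricard problem are not settled here.

- Twisted leg curves of degree at most five remain to be classified. By Remark 10, the bound six in Theorem 7 can be lowered by at most one. We do not know whether the theorem holds in degree five.
- Planar and collinear leg curves of low degree are not covered by Corollary 8. They include the cubic curves of legs of mobile planar hexapods.
- For motions with only finitely many legs, Lemma 1 loses its force, since the anchor points may be distributed over two lines. Such motions need other methods.

## References

Arbarello, E., Cornalba, M., Griffiths, P., Harris, J., 1985. *Geometry of Algebraic Curves I*. Springer.

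Borel, É., 1908. Mémoire sur les déplacements à trajectoires sphériques. Mém. Sav. Étr. 33 (1), 1–128.

Bricard, R., 1898. Mémoire sur le déplacement d'un plan dont tous les points décrivent des lignes sphériques. J. Math. Pures Appl. (5) 4, 409–448.

Bricard, R., 1906. Mémoire sur les déplacements à trajectoires sphériques. J. École Polytechnique (2) 11, 1–96.

Duporcq, E., 1898. Sur le déplacement le plus général d'une droite dont tous les points décrivent des trajectoires sphériques. J. Math. Pures Appl. (5) 4, 121–136.

Gallet, M., Nawratil, G., Schicho, J., 2015. Bond theory for pentapods and hexapods. J. Geom. 106. arXiv:1404.2149.

Gallet, M., Nawratil, G., Schicho, J., Selig, J.M., 2017. Mobile icosapods. Adv. Appl. Math. 88. arXiv:1603.07304.

Gallet, M., Schicho, J., 2021. A new line-symmetric mobile infinity-pod. arXiv:2103.16472.

Graf von Bothmer, H.-C., Gallet, M., Schicho, J., 2020. Hexapods with a small linear span. arXiv:2012.05120.

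Husty, M., Karger, A., 2002. Self motions of Stewart–Gough platforms, an overview. Proc. Workshop on Fundamental Issues and Future Research Directions for Parallel Mechanisms and Manipulators, Quebec City.

Krames, J., 1937. Die Borel-Bricard-Bewegung mit punktweise gekoppelten orthogonalen Hyperboloiden. Monatsh. Math. Phys. 46, 172–195.

Nawratil, G., Schicho, J., 2014a. Self-motions of pentapods with linear platform. arXiv:1407.6126.

Nawratil, G., Schicho, J., 2014b. Pentapods with mobility 2. arXiv:1406.0647.
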